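\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\claim}[2]{\medskip\noindent\textsc{Claim #1:} \textit{#2}\par\smallskip}
\newenvironment{cproof}{\noindent\textit{Proof.}}{\hfill$\diamondsuit$\par\medskip}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
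\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sB}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sS}{\mathcal S}

\title[Idealizers and Approximate Units]{Idealizers, Approximate Units and Intermediate Algebras for Inclusions of $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitts proved that a regular MASA in a $C^*$-algebra contains an approximate unit for that algebra. We show that an arbitrary regular $C^*$-subalgebra $D$ does so if and only if it equals its own idealizer, and that a one-sided weakening of regularity suffices. Hence non-degeneracy may be deleted from the definition of a noncommutative Cartan subalgebra. For separable $D$, containing the relative commutant always forces non-degeneracy precisely when $M(D)=D+Z(M(D))$.

We also study which MASA inclusions lie inside regular ones. A MASA in a von Neumann algebra $M$ is regular in some $C^*$-algebra containing $M$ if and only if $M$ is subhomogeneous. A von Neumann algebra embeds in some $C^*$-algebra having a Cartan subalgebra if and only if it is finite of type I. For separable inclusions, the question has no Borel answer.
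\end{abstract}
\maketitle

\section{Introduction}

When a $C^*$-algebra $A$ is spanned by elements normalizing a subalgebra $D$, one can hope to recover $A$ from $D$ and some dynamical data. Kumjian~\cite{Kumjian} and Renault~\cite{Renault} did this for suitable maximal abelian subalgebras (MASAs), and the data form a twisted \'etale groupoid. Exel~\cite{Exel} and Kwa\'sniewski and Meyer~\cite{KM} allowed $D$ to be noncommutative, replacing the groupoid by a Fell bundle over an inverse semigroup. In \cite{Renault,Exel,KM}, it is an axiom that $D$ contains an approximate unit for $A$. We determine when this axiom follows from the others. We also study the algebras which can lie between $D$ and an algebra spanned by normalizers of $D$.

Our terminology follows~\cite{Pitts}, except that $D$ need not be abelian.

\begin{definition}\label{def}
An \textit{inclusion} $(A,D)$ consists of a $C^*$-algebra $A$ and a $C^*$-subalgebra $D$. Its set of \textit{normalizers} and its \textit{idealizer} are
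\[
N(A,D):=\{n\in A: nDn^*\cup n^*Dn\subseteq D\},\qquad
\Id(A,D):=\{a\in A: aD\cup Da\subseteq D\}.
\]
A \textit{normalizing row} is a finite or infinite sequence $(a_i)$ in $A$ such that $\sum_i a_ia_i^*$ converges in norm and
\[
\sum_i a_ida_i^*\in D\quad\text{for every } d\in D.
\]
The inclusion is \textit{regular} if $N(A,D)$ spans a dense subspace of $A$, and \textit{row regular} if the entries of normalizing rows do. It has the \textit{approximate unit property} if $D$ contains an approximate unit for $A$. A \textit{Cartan subalgebra} is a regular MASA which is the range of a faithful conditional expectation.
\end{definition}

A normalizer is a normalizing row of length one, so regular inclusions are row regular. The converse is false, even for MASAs (Example~\ref{hadamard}).

A MASA inclusion can fail to have the approximate unit property~\cite[Section~3.2]{Wassermann}. Pitts~\cite[Theorem~2.6]{Pitts} showed that this never happens for a regular MASA. Our main result, Theorem~\ref{au}, drops commutativity, weakens regularity, and replaces maximality by a condition which is necessary as well as sufficient: \textit{a row regular inclusion has the approximate unit property if and only if $\Id(A,D)=D$.} As a consequence, the approximate unit axiom is redundant for noncommutative Cartan subalgebras (Corollary~\ref{expect}).

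The most literal extension of Pitts's theorem would instead assume $D'\cap A\subseteq D$. Theorem~\ref{commutant} identifies the separable algebras $D$ for which that extension is true. They are the ones whose multipliers are all central modulo $D$, in the sense that $M(D)=D+Z(M(D))$.

Call a MASA inclusion $(A,D)$ \textit{intermediate} if $D$ is a regular MASA in some $C^*$-algebra containing $A$. Pitts asked which inclusions are intermediate~\cite[Question~3.6]{Pitts}. His theorem gives a necessary condition, and he proved that no MASA in $\sB(\ell^2(\bbN))$ gives an intermediate inclusion~\cite[Theorem~3.7]{Pitts}. Theorem~\ref{subhom} answers the question for every MASA in every von Neumann algebra $M$: the inclusion is intermediate exactly when $M$ is subhomogeneous. For the obstruction, $D$ need not be maximal abelian in the larger algebra.

One can also ask whether $M$ embeds in an algebra with a Cartan subalgebra unrelated to $M$. Buss, Garcia and Pacheco~\cite{BGP} proved that $M$ must then be finite, and that $M$ is itself a reduced twisted groupoid algebra only if it is subhomogeneous. Nishikawa~\cite{Nishikawa} showed that $\prod_nM_n(\bbC)$ does embed, in contrast with the results of~\cite{BBFVW,Ozawa} for uniform Roe algebras of metric spaces. Theorem~\ref{embed} settles the remaining case, type $\mathrm{II}_1$, and so completes the classification: $M$ embeds if and only if it is finite of type~I.

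We do not characterize all intermediate inclusions. Theorem~\ref{nonborel} shows that, already for separable algebras, no Borel condition can do so. We also give a negative answer to a question from~\cite{Pitts} about inclusions of the form $(D+\sK,D)$, where $\sK$ denotes the compact operators.

Two standard facts will be needed. Approximate units are taken to be increasing nets of positive contractions. For an inclusion $(A,D)$, we regard $D^{**}$ as a subalgebra of $A^{**}$ and write $Q$ for its unit. Thus $Q$ is the weak-$*$ limit of any approximate unit $(u_\lambda)$ for $D$.

\begin{fact}\label{Qfact}
Let $(A,D)$ be an inclusion and let $a\in A$.
\begin{enumerate}
\item $\norm{u_\lambda a-a}\to0$ if and only if $Qa=a$. In particular, if $(A,D)$ has the approximate unit property, then every approximate unit for $D$ is one for $A$.
\item $a\in\Id(A,D)$ if and only if $aQ=Qa\in D^{**}$. In particular, if $D$ is abelian, then $\Id(A,D)$ commutes with $D$.
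\end{enumerate}
\end{fact}

\begin{proof}
1) If $Qa=a$, then $a^*(1-u_\lambda)a$ decreases to $0$ pointwise on the quasi-state space of $A$. By Dini's theorem it tends to $0$ in norm, so $u_\lambda a\to a$. The converse is clear.

2) If $a\in\Id(A,D)$, then $aQ=\lim au_\lambda$ and $Qa=\lim u_\lambda a$ lie in $D^{**}$, so both equal $QaQ$. Conversely, if $aQ=Qa\in D^{**}$, then for $d\in D$ the elements $ad$ and $da$ lie in $D^{**}\cap A$. This intersection is $D$ by the Hahn--Banach theorem.
\end{proof}

\begin{fact}\label{free}
Let a discrete group $G$ act freely on a compact Hausdorff space $X$. Suppose $B$ is generated by a unital copy of $C(X)$ and a unitary representation $(u_g)$ of $G$ implementing the action. Then $C(X)$ is a regular MASA in $B$.
\end{fact}

\begin{proof}
The elements $fu_g$ are normalizers and span a dense subspace. Let $\rho$ be a state on $B$ extending evaluation at $x$. Since $C(X)$ lies in the multiplicative domain of $\rho$, we have $f(x)\rho(u_g)=\rho(fu_g)=\rho(u_g)f(gx)$ for all $f\in C(X)$. Hence $\rho(u_g)=0$ for $g\ne e$, and $\rho$ is determined by $x$. So $C(X)$ separates the characters of any abelian $C^*$-subalgebra of $B$ containing it, and the Stone--Weierstrass theorem applies.
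\end{proof}

\section{An Idealizer Result and Some Consequences}

For abelian $D$ and $n\in N(A,D)$, Pitts showed that $n^*n$ both commutes with $D$ and multiplies $D$ into itself~\cite[Proposition~2.1]{Pitts}. The first assertion is special to abelian algebras, but the second is not. Like his proof, ours works with the projection $Q$.

\begin{proposition}\label{idealizer}
Let $(A,D)$ be an inclusion.
\begin{enumerate}
\item If $n\in N(A,D)$, then $n^*n$ and $nn^*$ belong to $\Id(A,D)$.
\item If $(A,D)$ is row regular, then $Q$ is central in $A^{**}$, and $\sum_ia_ia_i^*\in\Id(A,D)$ for every normalizing row $(a_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a_i)$ be a normalizing row, and define $\Phi(x)=\sum_ia_ixa_i^*$ for $x\in A^{**}$. The series converges in norm, uniformly on bounded sets, so $\Phi$ is normal. Hence $\Phi(Q)=\lim\Phi(u_\lambda)\in D^{**}$, and
\[
\sum_i(Q^\perp a_iQ)(Q^\perp a_iQ)^*=Q^\perp\Phi(Q)Q^\perp=0.
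\]
Therefore
\begin{equation}\label{corner}
Q^\perp a_iQ=0\quad\text{for every } i.
\end{equation}
Suppose, in addition, that every $a_i$ commutes with $Q$. Then $h=\sum_ia_ia_i^*\in A$ satisfies $hQ=Qh=\Phi(Q)\in D^{**}$, so $h\in\Id(A,D)$ by Fact~\ref{Qfact}.

It remains to check this additional assumption in the two cases. In (1), apply \eqref{corner} to the rows $(n)$ and $(n^*)$ to see that $n$ and $n^*$ commute with $Q$. In (2), \eqref{corner} and density give $Q^\perp AQ=0$. Since $A$ is self-adjoint, $Q$ is central.
\end{proof}

\begin{theorem}\label{au}
Let $(A,D)$ be a row regular inclusion. Then every approximate unit for $\Id(A,D)$ is an approximate unit for $A$. Consequently, $(A,D)$ has the approximate unit property if and only if $\Id(A,D)=D$.
\end{theorem}

\begin{proof}
Let $(v_\mu)$ be an approximate unit for the $C^*$-algebra $\Id(A,D)$, and let $(a_i)$ be a normalizing row. By Proposition~\ref{idealizer}, $h=\sum_ia_ia_i^*$ lies in $\Id(A,D)$. So for each $i$,
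\[
\norm{(1-v_\mu)a_i}^2\le\norm{(1-v_\mu)h(1-v_\mu)}\to0.
\]
By density, $v_\mu a\to a$ for all $a\in A$. Taking adjoints gives $av_\mu\to a$.

Thus $\Id(A,D)=D$ implies the approximate unit property. Conversely, if that property holds and $a\in\Id(A,D)$, then $a=\lim u_\lambda a\in D$.
\end{proof}

By Fact~\ref{Qfact}, a MASA is its own idealizer. So Theorem~\ref{au} contains Pitts's theorem, with a weaker hypothesis.

\begin{corollary}\label{masa}
If $D$ is a row regular MASA in $A$, then every approximate unit for $D$ is one for $A$. This applies, in particular, when $\{n\in A:nDn^*\subseteq D\}$ spans a dense subspace of $A$.
\end{corollary}

In the presence of a conditional expectation, no maximality assumption is needed, because the degenerate part of the inclusion splits off. Write $D^\perp=\{a\in A:aD=Da=\{0\}\}$.

\begin{corollary}\label{expect}
Let $(A,D)$ be a row regular inclusion with a conditional expectation $P:A\to D$. Then $A=J\oplus D^\perp$ is a direct sum of ideals, where $D\subseteq J$, the inclusion $(J,D)$ has the approximate unit property, and $P(D^\perp)=\{0\}$.

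In particular, if $\ker P$ contains no non-zero ideal of $A$ (for instance, if $P$ is faithful), then $(A,D)$ has the approximate unit property.
\end{corollary}

\begin{proof}
Since $Q$ is central, $J=\{a\in A:Qa=a\}$ and $D^\perp=\{a\in A:Qa=0\}$ are orthogonal closed ideals. By Fact~\ref{Qfact}, $(J,D)$ has the approximate unit property.

For $h\in\Id(A,D)$ and $d\in D$, we have $(h-P(h))d=hd-P(hd)=0$. Thus $h-P(h)\in D^\perp$. So the closed ideal $J+D^\perp$ contains $\Id(A,D)$, and by Theorem~\ref{au} it equals $A$. Finally, if $a\in D^\perp$, then $P(a)d=P(ad)=0$ for every $d\in D$, whence $P(a)=0$.
\end{proof}

\begin{remark}
Exel's definition of a noncommutative Cartan subalgebra~\cite{Exel} requires regularity, a faithful conditional expectation, a condition on virtual commutants, and the approximate unit property. By Corollary~\ref{expect}, the first two requirements imply the last. The same holds in the setting of~\cite{KM}, where the expectation is only almost faithful.
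\end{remark}

We now ask whether the idealizer in Theorem~\ref{au} can be replaced by the relative commutant. We write $M(D)$ for the multiplier algebra of $D$ and $Z(M(D))$ for its center.

\begin{theorem}\label{commutant}
For a separable $C^*$-algebra $D$, the following are equivalent.
\begin{enumerate}
\item $M(D)=D+Z(M(D))$.
\item Every row regular inclusion $(A,D)$ with $D'\cap A\subseteq D$ has the approximate unit property.
\item Every regular inclusion $(A,D)$ with $D'\cap A\subseteq D$ has the approximate unit property.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold without separability.
\end{theorem}

Condition (1) holds when $D$ is abelian or unital. It fails for $\sK$ and for $C_0(\bbR,M_2(\bbC))$.

\begin{proof}
$(1)\Rightarrow(2)$. An element $h\in\Id(A,D)$ defines a multiplier of $D$. Write this multiplier as $d+z$, with $d\in D$ and $z$ central. For $x\in D$ we have $(h-d)x=zx=xz=x(h-d)$. So $h-d\in D'\cap A\subseteq D$, and Theorem~\ref{au} applies.

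$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Suppose that the $C^*$-algebra $E=D+Z(M(D))$ is not all of $M(D)$. Let $C=M(D)/D$ and $Z=E/D$. Then $Z$ is a proper, unital, central subalgebra of $C$.

\claim{1}{$Z$ has infinite codimension in $C$.}
\begin{cproof}
Suppose $W=M(D)/E$ is finite dimensional, and fix $a\in M(D)\setminus E$. Let $(e_j)_{j\ge1}$ be an approximate unit for $D$, and put $e_0=0$. For $S\subseteq\bbN$, the series $f_S=\sum_{j\in S}(e_j-e_{j-1})$ converges strictly, uniformly in $S$. So $S\mapsto f_S$ is strictly continuous on $2^{\bbN}$. Let $\nu(S)$ be the class of $f_Sa$ in $W$. Then $\nu$ is finitely additive, $\nu$ vanishes on finite sets, and $\nu(\bbN)\ne0$.

As $D$ is separable, closed balls of $M(D)$ are Polish in the strict topology. The intersection of $E$ with such a ball is analytic. Indeed, $E$ is a countable union of continuous images, under addition, of products of a ball of $D$ (with the norm topology) and a ball of $Z(M(D))$ (with the strict topology). Choose a linear section $s:W\to M(D)$. The graph of $\nu$ is $\{(S,w):f_Sa-s(w)\in E\}$, which is therefore analytic. Hence $\nu$ is Borel~\cite[Theorem~14.12]{Kechris}. Since $\nu$ is unchanged by finite modifications of $S$, the topological zero-one law~\cite[Theorem~8.46]{Kechris} shows that $\nu$ takes a constant value $w$ on a comeager set.

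Let $r\in\{2,3\}$. Each of the $r$ maps $r^{\bbN}\to2^{\bbN}$ sending a coloring of $\bbN$ to one of its color classes is continuous and open. So $\bbN$ can be partitioned into $r$ members of that comeager set. Thus $2w=\nu(\bbN)=3w$, contradicting $\nu(\bbN)\ne0$.
\end{cproof}

\claim{2}{There is a non-zero $C^*$-subalgebra $C_1\subseteq C$ with $C_1\cap Z=\{0\}$.}
\begin{cproof}
If $C$ is not abelian, it contains an element $b\ne0$ with $b^2=0$. Let $C_1=C^*(b^*b)$. Every $z\in C_1$ satisfies $zb=0$. If $z$ is also central, then $bz=0$. Hence $C_1z=\{0\}$, and $z=0$.

Now suppose $C=C(Y)$. Then $Z$ consists of the functions constant on the classes of an equivalence relation on $Y$. By Claim~1, infinitely many points lie in classes with more than one element. So there are distinct points $y_1,y_1',y_2,y_2',\dots$ with $y_j$ equivalent to $y_j'$.

Passing to a subsequence of pairs, we may assume these points form a discrete subspace. To see this, take a cluster point $(y,y')$ of the pairs, and discard the at most two pairs meeting $\{y,y'\}$. Then choose pairs successively, each outside closed neighborhoods of the earlier pairs, where these neighborhoods are taken to miss $y$ and $y'$.

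The spectrum of an abelian corona of a $\sigma$-unital algebra is an $F$-space~\cite{Pedersen}. In an $F$-space, bounded continuous functions on countable subspaces extend continuously~\cite[14N]{GJ}. So there is a continuous $h:Y\to[0,1]$ such that $h(y_j')=0$ for all $j$ and $\{h(y_j):j\in\bbN\}$ is dense in $[0,1]$. If $f\in C[0,1]$, $f(0)=0$ and $f\circ h\in Z$, then $f(h(y_j))=0$ for all $j$, so $f=0$. Take $C_1=C^*(h)$.
\end{cproof}

Let $A\subseteq M(D)$ be the preimage of $C_1$. Then $D$ is a proper ideal of $A$. So $(A,D)$ is regular and lacks the approximate unit property. An element of $A$ which commutes with $D$ is central in $M(D)$. Its image lies in $C_1\cap Z$, so it belongs to $D$. Thus (3) fails.
\end{proof}

\section{Von Neumann Algebras Inside Regular Inclusions}

This section contains two classification results for a von Neumann algebra $M$. In the first, the regular subalgebra is a MASA of $M$. In the second, it is any Cartan subalgebra of a $C^*$-algebra containing $M$. No separability is assumed. Recall that $M$ is \textit{subhomogeneous} if its irreducible representations have bounded finite dimension.

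For the diagonal MASA in $\sB(\ell^2(\bbN))$, non-regularity was proved by Katavolos and Paulsen~\cite[Proposition~19]{KP}, and Manuilov~\cite[Proposition~2.1]{Manuilov} exhibited an isometry outside the closed span of the normalizers. The partial isometry below is in the same spirit.

\begin{theorem}\label{subhom}
Let $D$ be a MASA in a von Neumann algebra $M$. The following are equivalent.
\begin{enumerate}
\item $M$ is subhomogeneous.
\item $(M,D)$ is regular.
\item $(M,D)$ is intermediate.
\item $(B,D)$ is regular for some $C^*$-algebra $B\supseteq M$.
\end{enumerate}
If these conditions fail, there is a partial isometry $v\in M$ whose distance from $\spn N(B,D)$ is $1$ for every $C^*$-algebra $B\supseteq M$.
\end{theorem}

\begin{proof}
Write $c(e)$ for the central support of a projection $e$. It lies in $D$, since $D$ contains the center of $M$. For a projection $e\in D$, let $r(e)$ be the supremum of those $m$ for which there are orthogonal projections $e_1,\dots,e_m\in D$ below $e$ with $c(e_1)\cdots c(e_m)\ne0$. Put $r(0)=0$.

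If $e=e'+e''$ with $e',e''$ projections in $D$, then $c(e_i)=c(e_ie')\vee c(e_ie'')$. By distributivity, we can replace each $e_i$ by one of $e_ie'$ and $e_ie''$ while keeping the product of the central supports non-zero. Hence $r(e)\le r(e')+r(e'')$.

Clearly $(2)\Rightarrow(3)\Rightarrow(4)$. So the following two claims prove the theorem.

\claim{1}{If $r(1)<\infty$, then (1) and (2) hold.}
\begin{cproof}
Let $e\in D$ be a non-zero projection. Choose $e_1,\dots,e_l$ as above with $l=r(e)$, and put $p=c(e_1)\cdots c(e_l)e_1\ne0$. If $f\le p$ is a projection in $D$, then maximality of $l$ gives $c(f)c(p-f)=0$, so $f=c(f)p$. Thus the MASA $pD$ of $pMp$ is central in $pMp$. Therefore $pMp=pD$, and $p$ is abelian.

Summing a maximal centrally orthogonal family of such projections, we find that $e$ dominates an abelian projection in $D$ with central support $c(e)$. Apply this to $1$ to get $p_1$, then to $1-p_1$ to get $p_2$, and so on. The central supports decrease, so the process stops after $m\le r(1)$ steps with $1=p_1+\dots+p_m$.

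Each $p_i$ has rank at most one in any irreducible representation, which gives (1). Since $p_iMp_i=p_iD$, every element of $p_iMp_j$ normalizes $D$. This gives (2).
\end{cproof}

\claim{2}{If $r(1)=\infty$, then $M$ is not subhomogeneous, and a partial isometry $v$ as in the statement exists.}
\begin{cproof}
Suppose $r(e)=\infty$ and $m\in\bbN$. Choose $e_1,\dots,e_{2m}$ below $e$ as in the definition of $r$, and let $g=e_1+\dots+e_m$. Then $r(g)\ge m$ and $r(e-g)\ge m$, and one of the two is infinite. Repeating this, we obtain orthogonal projections $g_m\in D$ with $r(g_m)\ge m$ for all $m$.

Choose orthogonal $e_{m,1},\dots,e_{m,m}\in D$ below $g_m$ with $z_m=\prod_ic(e_{m,i})\ne0$. Repeated use of the comparison theorem gives a non-zero central projection $z\le z_m$ and an index $j$ such that $f_m:=ze_{m,j}\precsim e_{m,i}$ for every $i$. Note that $0\ne f_m\in D$. Choose partial isometries $v_{m,i}\in M$ with
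\[
v_{m,i}^*v_{m,i}=f_m\quad\text{and}\quad v_{m,i}v_{m,i}^*\le e_{m,i}.
\]
Then $M$ contains a copy of $M_m(\bbC)$ for every $m$, so it is not subhomogeneous. The strongly convergent sum
\[
v=\sum_{m=1}^\infty\frac1{\sqrt m}\sum_{i=1}^mv_{m,i}
\]
is a partial isometry in $M$.

Let $B\supseteq M$, and let $b$ be a sum of $k$ elements of $N(B,D)$. Fix $m>k$. Let $\rho$ be a state on $B$ extending a character of $D$ with $\rho(f_m)=1$, and let $\xi$ be the cyclic vector of its GNS representation. If $n\in N(B,D)$, then $nn^*$ commutes with $D$ by Proposition~\ref{idealizer} and Fact~\ref{Qfact}. Since $\rho$ is multiplicative on $D$, for $i\ne j$ we get
\[
\norm{e_{m,i}n\xi}^2\norm{e_{m,j}n\xi}^2=\rho(n^*e_{m,i}nn^*e_{m,j}n)=0.
\]
Thus $e_{m,i}n\xi\ne0$ for at most one $i$, and so $e_{m,i}b\xi=0$ for at least $m-k$ values of $i$. On the other hand, $\norm{e_{m,i}v\xi}^2=\rho(f_m)/m=1/m$ for every $i$. Hence $\norm{v-b}^2\ge(m-k)/m$. Now let $m\to\infty$.
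\end{cproof}
\end{proof}

For the second result we need some notation. Let $X$ be a set. An operator on $\ell^2(X)$ is \textit{$k$-sparse} if its matrix has at most $k$ non-zero entries in each row and each column. Let $d_k(T)$ be the distance from $T$ to the $k$-sparse operators, and let
\[
\sS(X)=\{T\in\sB(\ell^2(X)):\textstyle\lim_kd_k(T)=0\}.
\]
The sum and the product of a $k$-sparse and an $l$-sparse operator are $(k+l)$-sparse and $kl$-sparse, respectively. The algebra $\sS(X)$ is the closed span of the normalizers of $\ell^\infty(X)$, which is a Cartan subalgebra of it. We have
\begin{equation}\label{dk}
d_{k+l}(S+T)\le d_k(S)+d_l(T)\quad\text{and}\quad d_k(T)=\sup_{F\subseteq X\text{ finite}}d_k(1_FT1_F).
\end{equation}
The second formula holds because bounded sets are relatively compact in the weak operator topology, and $k$-sparsity passes to limits in that topology.

The next lemma is due to Nishikawa~\cite[Theorem~A and its proof]{Nishikawa}. We need its uniformity in $n$, so we include a short version of his argument, which combines Gaussian noise operators with expanders.

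\begin{lemma}[Nishikawa]\label{gauss}
There are finite sets $X_n$ and injective $*$-homomorphisms $\varphi_n:M_n(\bbC)\to\sB(\ell^2(X_n))$ such that
\[
\lim_{k\to\infty}\ \sup\{d_k(\varphi_n(a)):n\in\bbN,\ \norm a\le1\}=0.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\bbR^n$. Let $V:\bbC^n\to L^2(\gamma)$ be the isometry taking the standard basis to the coordinate functions. For a real contraction $b\in M_n(\bbR)$, put
\[
\Gamma(b)f(x)=\int f\bigl(b^{\mathsf T}x+(1-b^{\mathsf T}b)^{1/2}y\bigr)\,d\gamma(y).
\]
This operator preserves positivity, constants and integrals. It acts on the $r$th Wiener chaos as the $r$th symmetric tensor power of $b$; see~\cite[Chapter~4]{Janson}. Hence for $0<t<1$,
\[
\norm{VbV^*-t^{-1}(\Gamma(tb)-\Gamma(0))}\le t.
\]

Partition $\bbR^n$ into $q$ sets of equal measure, and let $E$ be the projection onto the span of their indicator functions. If the partition is fine enough, there is an isometry $W:\bbC^n\to EL^2(\gamma)\cong\bbC^q$ with $\norm{W-V}\le1/n$. The compressions $T(b)=E\Gamma(b)E$ are doubly stochastic $q\times q$ matrices, and
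\[
\norm{WbW^*-t^{-1}(T(tb)-T(0))}\le t+2/n.
\]

There is an absolute constant $\lambda<1$ such that, for arbitrarily large $m$, some symmetric, stochastic, $8$-sparse $m\times m$ matrix $G$ satisfies $\norm{G-P}\le\lambda$. Here $P$ is the projection onto the constant vectors; see~\cite[Section~8]{HLW}. By Birkhoff's theorem, we may take such an $m$ so large that every doubly stochastic $q\times q$ matrix is within $1/n$ of an average of $m$ permutation matrices. Set
\[
X_n=\{1,\dots,q\}\times\{1,\dots,m\},\qquad\varphi_n(a)=WaW^*\otimes P.
\]

Suppose $T=m^{-1}\sum_j\sigma_j$ is such an average, and let $\sigma$ be the permutation matrix $\sum_j\sigma_j\otimes e_{jj}$. Then $T\otimes P=(1\otimes P)\sigma(1\otimes P)$. This is within $2\lambda^r$ of the $64^r$-sparse matrix $(1\otimes G^r)\sigma(1\otimes G^r)$. Thus for every real contraction $b$ and all $t$ and $r$,
\[
d_{2\cdot64^r}(\varphi_n(b))\le t+2/n+2t^{-1}(1/n+2\lambda^r).
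\]
Given $\varepsilon>0$, choose $t$, and then $r$ and $n_0$, so that the right side is less than $\varepsilon$ for $n\ge n_0$. For $n<n_0$, every operator on $\ell^2(X_n)$ is $|X_n|$-sparse. Finally, every contraction has the form $b_1+ib_2$ with $b_1,b_2$ real contractions.
\end{proof}

The new ingredient is the following obstruction. For $M=\sB(\sH)$ it is proved in~\cite{BGP} by constructing vectors with uniformly small coordinates, and we borrow that idea. The concluding diagonal argument is of a kind familiar from the study of uniform Roe algebras; cf.~\cite{BBFVW,Ozawa}.

In type $\mathrm{II}_1$ there is an extra difficulty. The corners used in the diagonal argument must shrink, and their images may have arbitrarily small matrix entries. Claim~1 below overcomes this with a lower bound that does not depend on the corner.

\begin{proposition}\label{nohom}
Let $M$ be a von Neumann algebra with no non-zero finite type~I summand, and let $X$ be a set. Then every $*$-homomorphism $\pi:M\to\sS(X)$, normal or not, is zero.
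\end{proposition}

\begin{proof}
Suppose $\pi\ne0$. Fix $x\in X$ with $\alpha:=\norm{\pi(1)\delta_x}>0$.

By repeatedly halving the identity, we find commuting unital copies $N_1,N_2,\dots$ of $M_2(\bbC)$ in $M$. Let $e^{(j)}_{st}$ be matrix units for $N_j$. Let $F_j\cong M_{2^j}(\bbC)$ be the algebra generated by $N_1,\dots,N_j$, and put
\[
p_j=e_{22}^{(1)}\cdots e_{22}^{(j-1)}e_{11}^{(j)}.
\]
The projections $p_j$ are mutually orthogonal, and $p_j$ is minimal in $F_j$.

\claim{1}{For all $j$ and $k$, there is a contraction $a\in p_jMp_j$ with $d_k(\pi(a))\ge\alpha/2$.}
\begin{cproof}
Suppose this fails for some $j$ and $k$. Choose $w_1,\dots,w_{2^j}\in F_j$ with $w_i^*w_i=p_j$ and $\sum_iw_iw_i^*=1$. Choose $l$ and $l$-sparse operators $W_i$ with $\norm{W_i-\pi(w_i)}\le2^{-j}\alpha/24$.

Let $c$ be any contraction in $F_j'\cap M$. Then $p_jc\in p_jMp_j$ and $c=\sum_iw_i(p_jc)w_i^*$. By assumption, there is a $k$-sparse $T$ with $\norm{T-\pi(p_jc)}<\alpha/2$; in particular $\norm T\le2$. The operators $\pi(w_i)(T-\pi(p_jc))\pi(w_i)^*$ lie in orthogonal corners, so their sum has norm less than $\alpha/2$. Replacing each $\pi(w_i)$ by $W_i$ changes $\sum_i\pi(w_i)T\pi(w_i)^*$ by at most $\alpha/4$. Thus, with $K=2^jl^2k$,
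\begin{equation}\label{uniform}
d_K(\pi(c))\le3\alpha/4\quad\text{for every contraction }c\in F_j'\cap M.
\end{equation}

The algebra generated by $N_{j+1},N_{j+2},\dots$ contains a sequence $(s_i)$ of anticommuting self-adjoint unitaries. The vectors $\eta_i=\pi(s_i)\delta_x$ have norm $\alpha$, and $\operatorname{Re}\langle\eta_i,\eta_{i'}\rangle=0$ for $i\ne i'$. So they tend weakly to $0$. After passing to a subsequence, there are disjoint finite sets $G_i\subseteq X$ with $\norm{\eta_i-1_{G_i}\eta_i}\le2^{-i}$.

Now $c_m=m^{-1/2}(s_1+\dots+s_m)$ is a unitary in $F_j'\cap M$. The vector $\pi(c_m)\delta_x$ has norm $\alpha$, and each of its coordinates has modulus at most $2/\sqrt m$. A column of a $K$-sparse operator has at most $K$ non-zero entries. Therefore
\[
d_K(\pi(c_m))^2\ge\alpha^2-4K/m.
\]
For large $m$, this contradicts \eqref{uniform}.
\end{cproof}

For $I\subseteq\bbN$, write $p(I)=\sum_{j\in I}p_j\in M$, and put $I_0=\bbN$.

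\claim{2}{For $t\ge1$ there are indices $j_t\in I_{t-1}$, contractions $a_t\in p_{j_t}Mp_{j_t}$, finite sets $H_t\subseteq X$ and infinite sets $I_t\subseteq I_{t-1}\cap(j_t,\infty)$ such that
\[
d_t\bigl(1_{H_t}\pi(a_1+\dots+a_t)1_{H_t}\bigr)>\alpha/4\quad\text{and}\quad\norm{\pi(p(I_t))1_{H_t}}\le\alpha/8.
\]}
\begin{cproof}
Suppose the choices have been made up to $t-1$, and let $b=a_1+\dots+a_{t-1}$. Choose $l$ with $d_l(\pi(b))<\alpha/8$. Pick any $j_t\in I_{t-1}$, and use Claim~1 to choose $a_t$ with $d_{t+l}(\pi(a_t))\ge\alpha/2$. By \eqref{dk}, $d_t(\pi(b+a_t))>\alpha/4$, and the same inequality holds after compression to some finite set $H_t$.

Split $I_{t-1}\cap(j_t,\infty)$ into $L$ infinite sets $J_1,\dots,J_L$. Then
\[
\sum_{s=1}^L\norm{\pi(p(J_s))1_{H_t}}^2\le\sum_{s=1}^L\Tr\bigl(1_{H_t}\pi(p(J_s))1_{H_t}\bigr)\le|H_t|.
\]
If $L$ is large enough, one of the sets $J_s$ serves as $I_t$.
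\end{cproof}

Let $a=\sum_ta_t\in M$. For each $t$, the element $a-(a_1+\dots+a_t)$ is a contraction in $Mp(I_t)$. Hence
\[
d_t(\pi(a))\ge d_t(1_{H_t}\pi(a)1_{H_t})\ge\alpha/4-\alpha/8
\]
for every $t$. This contradicts $\pi(a)\in\sS(X)$.
\end{proof}

\begin{theorem}\label{embed}
For a von Neumann algebra $M$, the following are equivalent. (Embeddings are injective $*$-homomorphisms, and need not be unital or normal.)
\begin{enumerate}
\item $M$ is finite of type~I.
\item $M$ embeds in a $C^*$-algebra which has a Cartan subalgebra.
\item $M$ embeds in the reduced $C^*$-algebra of a twisted \'etale groupoid.
\item $M$ embeds in $\sS(X)$ for some set $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Here $M$ is a product of algebras $C(Y_n,M_n(\bbC))$. Point evaluations embed it in a product $\prod_{i\in I}M_{n(i)}(\bbC)$. By Lemma~\ref{gauss}, $\bigoplus_i\varphi_{n(i)}$ embeds this product in $\sS\bigl(\bigsqcup_iX_{n(i)}\bigr)$.

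$(2)\Rightarrow(3)$. An algebra with a Cartan subalgebra is the reduced algebra of a twisted \'etale groupoid. This is Renault's theorem~\cite{Renault}; see~\cite{Raad} for the non-separable case.

$(3)\Rightarrow(4)$. In the direct sum of the regular representations, a section supported on a bisection acts as a $1$-sparse operator. Such sections span a dense subspace; see~\cite[Theorem~1.2(1)]{BGP}.

$(4)\Rightarrow(1)$. Apply Proposition~\ref{nohom} to the summand of $M$ complementary to its finite type~I part.
\end{proof}

\section{Examples}

The first two examples concern the regularity hypothesis in Theorem~\ref{au}. The remaining ones concern intermediate inclusions.

\begin{example}\label{hadamard}
We construct a row regular MASA which is not regular. Fix $z\in\bbC$ with $|z|=1$ and $z^4\ne1$. The matrix
\[
\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&z&-z\\1&-1&-z&z\end{pmatrix}
\]
has orthogonal rows $r_1,\dots,r_4$. Let $p_1,\dots,p_4$ be the projections onto its columns. They sum to $1$, and all their diagonal entries equal $1/4$. Put
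\[
A=\{f\in C([0,1],M_4(\bbC)):f(0)\in\spn\{p_1,\dots,p_4\}\},
\]
and let $D$ consist of the diagonal-valued functions in $A$. An element commuting with $D$ is diagonal on $(0,1]$, hence also at $0$. So $D$ is a MASA.

For $d\in D$, we have $\sum_jp_jdp_j=\frac14\Tr(d)1\in D$. Thus the constant functions $p_j$ form a normalizing row. Together with the normalizers $ge_{kl}$, where $g\in C[0,1]$ and $g(0)=0$, they span $A$. Hence $(A,D)$ is row regular.

If $f$ is a normalizer, then $f(t)$ is $1$-sparse for $t>0$. Therefore $x=f(0)=\sum_j\lambda_jp_j$ is $1$-sparse too. We have $x_{1l}=\frac14\langle\lambda,r_l\rangle$. If $x_{13}\ne0$, it follows that $\lambda=cr_3$ with $c\ne0$. But then $x_{31}=c(1+z^2)/2$ and $x_{32}=c(1-z^2)/2$ are both non-zero, which is impossible. So the functional $f\mapsto f(0)_{13}$ annihilates $N(A,D)$, although it does not annihilate $p_1$. Thus $(A,D)$ is not regular. Tensoring with $c_0$ gives a non-unital example.
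\end{example}

\begin{example}
In Corollary~\ref{masa}, it is not enough that $\{n:nDn^*\subseteq D\}$ generate $A$ as a $C^*$-algebra. Let $e_1,e_2,e_3$ be the standard basis of $\bbC^3$, let $\eta=(e_2+e_3)/\sqrt2$, and let $p$ be the projection onto $\spn\{e_1,\eta\}$. Put
\[
A=\{f\in C([0,1],M_3(\bbC)):f(0)\in pM_3(\bbC)p\}.
\]
As before, the diagonal-valued functions in $A$ form a MASA $D$. For $d\in D$, we have $d(0)\in\bbC e_1e_1^*$.

The constant function $n=e_1\eta^*$ satisfies $nDn^*\subseteq D$. Together with the normalizers vanishing at $0$, it generates $A$. However, the state $f\mapsto\langle f(0)\eta,\eta\rangle$ vanishes on $D$, so the approximate unit property fails.
\end{example}

We shall twice use a device of Exel, Pitts and Zarikian~\cite{EPZ} for placing compact operators inside a regular MASA inclusion. If a discrete group has property~(T), its full $C^*$-algebra contains the \textit{Kazhdan projection}, which acts in every unitary representation as the projection onto the invariant vectors.

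\begin{example}\label{anything}
Every $C^*$-algebra $A_0$ embeds in a $C^*$-algebra with a regular MASA. So the faithful expectation implicit in Theorem~\ref{embed}(2) cannot be omitted, and neither can the requirement $D\subseteq M$ in Theorem~\ref{subhom}.

We may assume that $A_0\subseteq\sB(\sH)$ contains the identity operator. Let $G$ be the discrete group $SL_3(\bbZ)\times U(A_0)$. Let it act on $\Omega=\{0,1\}^G$, with the uniform product measure, by the Bernoulli shift. Write $\kappa$ for the associated representation on $L^2(\Omega)$.

For $g\ne e$, the fixed set of $g$ in the spectrum of $L^\infty(\Omega)$ is clopen, by Frol\'ik's theorem~\cite{Frolik}. On the corresponding subset of $\Omega$, infinitely many disjoint pairs of coordinates agree almost everywhere, so that subset is null. Thus $G$ acts freely on the spectrum. By Fact~\ref{free}, $L^\infty(\Omega)\otimes1$ is a regular MASA in the $C^*$-algebra $B$ generated by it and the unitaries $\kappa(\gamma,u)\otimes u$, for $(\gamma,u)\in G$.

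The group $SL_3(\bbZ)$ has property~(T) and acts ergodically on $\Omega$. So $B$ contains $q\otimes1$, where $q$ is the projection onto the constants. Then $B$ contains $(q\otimes1)(\kappa(e,u)\otimes u)=q\otimes u$ for every $u\in U(A_0)$. Hence $q\otimes A_0\subseteq B$.
\end{example}

For the last two constructions, recall the partial homeomorphism attached to a normalizer; see~\cite[Proposition~6$^\circ$]{Kumjian} or~\cite[Corollary~2.3]{Pitts}. Let $D=C(X)$ with $X$ compact, and let $n\in N(B,D)$ satisfy $n=1_Dn1_D$. Then $n^*n$ and $nn^*$ lie in $D$, and there is a homeomorphism $\beta_n$ from $U=\{n^*n>0\}$ onto $\{nn^*>0\}$ such that
\begin{equation}\label{beta}
gnf=n(g\circ\beta_n)f\quad\text{for all }g\in D\text{ and }f\in C_c(U).
\end{equation}
Moreover, $n$ is a norm limit of elements $nf$ with $f\in C_c(U)$.

\begin{example}\label{square}
Suppose $D\subseteq\sB(\sH)$ and $D''$ is a non-atomic MASA. Then $D$ is a MASA in $D+\sK$. In the discussion after~\cite[Question~3.6]{Pitts}, it is left open whether $(D+\sK,D)$ is always intermediate. It is not.

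Let $X=[0,1]\sqcup[0,1]^2$ with Lebesgue measure on each piece, and let $D=C(X)$ act on $L^2(X)$. Let $e_1,e_2\in D$ be the indicator functions of the two pieces. No non-empty open subset of the interval is homeomorphic to an open subset of the square. So $e_2ne_1=0$ for every $n\in N(B,D)$, whatever $B$ may be. If $(B,D)$ is regular, then $e_2Be_1=\{0\}$. Since $e_2\sK e_1\ne\{0\}$, such a $B$ cannot contain $D+\sK$.
\end{example}

This example suggests that being intermediate depends on the fine topology of the spectrum of $D$. We now show that it encodes the entire homeomorphism problem for continua. By a \textit{continuum} we mean a compact connected metric space with more than one point.

Following~\cite{FTT}, we code a separable $C^*$-algebra by a generating sequence of operators on a fixed separable Hilbert space. An inclusion is coded by a pair of such sequences. The weak operator topology makes the set of these pairs a standard Borel space.

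\begin{theorem}\label{nonborel}
To each pair of continua $K_1,K_2$ one can associate a separable unital MASA inclusion $(A,D)$, with $A$ an extension of $D$ by $\sK$, which is intermediate if and only if $K_1$ and $K_2$ are homeomorphic.

Consequently, there is no Borel set of codes whose intersection with the codes of MASA inclusions consists exactly of the codes of intermediate inclusions.
\end{theorem}

\begin{proof}
Let $C$ be the closure of $SL_3(\bbZ)$ in $SL_3(\bbZ_2)$, where $\bbZ_2$ denotes the $2$-adic integers. This is an infinite, totally disconnected, compact metrizable group, and we give it Haar measure. For a continuum $K$, let $(K\times\bbN)\cup\{\infty\}$ be the one-point compactification of $K\times\bbN$, and put
\[
X(K)=C\times\bigl((K\times\bbN)\cup\{\infty\}\bigr).
\]
The connected components of $X(K)$ are the points $(c,\infty)$ and the copies $\{c\}\times K\times\{j\}$ of $K$.

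Let $X=X(K_1)\sqcup X(K_2)$, and let $C_i=C\times\{\infty\}\subseteq X(K_i)$. Let $\pi$ be the representation of $C(X)$ on $\sH=L^2(C_1)\oplus L^2(C_2)$ by multiplication. Inside $C(X)\oplus\sB(\sH)$, define
\[
D=\{(d,\pi(d)):d\in C(X)\}\quad\text{and}\quad A=D+(0\oplus\sK).
\]
A compact operator commuting with $\pi(C(X))$ is a multiplication operator on a non-atomic space, and hence is zero. So $D$ is a MASA in $A$. We identify $D$ with $C(X)$.

\claim{1}{If $K_1$ and $K_2$ are homeomorphic, then $(A,D)$ is intermediate.}
\begin{cproof}
Identify $X$ with $(\bbZ/2\bbZ)\times X(K_1)$. The group $G=(\bbZ/2\bbZ)\times SL_3(\bbZ)$ acts freely on $X$ by translation in the factor $(\bbZ/2\bbZ)\times C$. Its action on $C_1\sqcup C_2$ is measure preserving and ergodic; let $\kappa$ be the associated representation on $\sH$. Let
\[
B\subseteq(C(X)\rtimes_rG)\oplus\sB(\sH)
\]
be generated by $D$ and the unitaries $(\lambda_g,\kappa_g)$, where $\lambda_g$ are the canonical unitaries of the crossed product. By Fact~\ref{free}, $D$ is a regular MASA in $B$.

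The group $G$ is infinite and has property~(T). So its Kazhdan projection maps to $(0,q)\in B$, where $q$ is the projection onto the constants. The constant function is cyclic for $\pi$. Therefore $0\oplus\sK\subseteq B$, and $A\subseteq B$.
\end{cproof}

\claim{2}{If $A\subseteq B$ and $(B,D)$ is regular, then $K_1$ and $K_2$ are homeomorphic.}
\begin{cproof}
Let $q_i\in0\oplus\sK$ be the projection onto the constant functions in $L^2(C_i)$. Then $dq_i=q_id=0$ whenever $d\in D$ vanishes on $C_i$. Since $q_2Aq_1\ne\{0\}$, there is $n\in N(B,D)$ with $q_2nq_1\ne0$. We may replace $n$ by $1_{X(K_2)}n1_{X(K_1)}$. Then $\beta_n$ maps an open set $U\subseteq X(K_1)$ onto an open subset of $X(K_2)$. Choose $f\in C_c(U)$ with $q_2nfq_1\ne0$.

Suppose $U\cap C_1$ contains no point that $\beta_n$ maps into $C_2$. Choose $g\in D$ equal to $0$ on $C_2$ and to $1$ on the compact set $\beta_n(C_1\cap\supp f)$. Then $f-(g\circ\beta_n)f$ vanishes on $C_1$. By \eqref{beta}, $q_2nfq_1=q_2gnfq_1=0$, a contradiction.

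In particular, $U$ contains a point of $C_1$. That point has a compact open neighborhood $W\subseteq U$. Being clopen, $W$ is a union of components of $X(K_1)$, and it includes a copy of $K_1$. The set $\beta_n(W)$ is also compact and open, so it is a union of components of $X(K_2)$. Hence that copy of $K_1$ is carried onto a component of $X(K_2)$ with more than one point, which is a copy of $K_2$.
\end{cproof}

It remains to see that the construction is Borel. Let $K_1,K_2$ range over the continua in the Hilbert cube $\mathbb I$, with the Hausdorff metric. Then $X$ is a closed subset of the fixed space $X_0=X(\mathbb I)\sqcup X(\mathbb I)$. By the Kuratowski--Ryll-Nardzewski theorem~\cite[Theorem~12.13]{Kechris}, there is a dense sequence $(x_l)$ in $X$ depending in a Borel way on $(K_1,K_2)$. Represent $C(X)$ faithfully on $\ell^2(\bbN)$ by evaluation at the points $x_l$. Fixed dense sequences in $C(X_0)$ and in $\sK$ then give generators for $D$ and $A$ on $\ell^2(\bbN)\oplus\sH$. Their matrix entries are Borel functions of $(K_1,K_2)$.

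A Borel set as in the statement would therefore make homeomorphism of continua a Borel relation. But isomorphism of countable graphs is Borel reducible to that relation~\cite[Theorem~6.7]{CDM}, and is not Borel~\cite{FS}.
\end{proof}

Theorem~\ref{embed} shows that the hyperfinite $\mathrm{II}_1$ factor embeds in no $C^*$-algebra with a Cartan subalgebra. Its proof uses infinite orthogonal sums in an essential way, and it does not produce a separable algebra with this property. The following problem, which is essentially the one raised in~\cite{Nishikawa}, is not settled here.

\begin{problem}
Does every separable $C^*$-algebra embed in a $C^*$-algebra which has a Cartan subalgebra?
\end{problem}

The answer is yes for quasidiagonal algebras, by~\cite[Theorem~C]{Nishikawa}. By Example~\ref{anything}, it is always yes if one asks only for a regular MASA.

\end{document}
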